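# Convergence to the asymptotic state in 1-D mappings with and without memory: uniform scaling laws and new critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation at a bifurcation of the logistic-like mapping is usually described by four critical exponents, obtained from a continuum approximation. We prove this description with a relative error that is uniform in time. We then solve the same problem for completely monotone memory kernels of power-law order $q\in(0,1)$, where the scaling law $z=\alpha/\beta$ fails. The main result is an explicit formula for the whole orbit at the period-doubling point. The distance to the fixed point decays as $n^{-q/2}$ from one side and as $n^{-q}$ from the other, and the crossover exponent is $z=-\min\{2,1/(1-q)\}$. For $q<1/2$, orbits on the slow side are strongly amplified before they decay.

*Keywords:* critical slowing down; period doubling; fractional maps; scaling laws.

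## 1. Introduction

An orbit takes longer and longer to settle as a control parameter approaches a bifurcation. For $x_{n+1}=Rx_n(1-x_n^\gamma)$, Teixeira et al. [1] described this transient by a plateau exponent $\alpha$, a decay exponent $\beta$, a crossover exponent $z=\alpha/\beta$ and a relaxation exponent $\delta$. Simulations and a differential approximation gave $(\alpha,\beta,z,\delta)=(1,-1/\gamma,-\gamma,-1)$ at the transcritical and pitchfork points. Simulations gave $(\alpha,\beta,z)=(1,-1/2,-2)$ at period doubling.

Finite-time scaling functions were later derived for multiplier $+1$ by Corral, Sardanyés and Alsedà [2] and by Corral [3], and for multiplier $-1$ by Martin, Tang and Chialvo [4]. Leonel, Ferreira and Oliveira [5] carried the period-doubling exponents to two-dimensional mappings through a centre manifold. All these arguments rely on a single slow variable.

That assumption fails for mappings with power-law memory, such as the fractional logistic maps [6,7]. Their bifurcation thresholds are known [8], and a linearly stable fixed point is approached as $n^{-q}$ [7,9]. For the Caputo equation $D^qx=-x^{1+\gamma}$ and its discretizations, decay of order $t^{-q/(1+\gamma)}$ is also known [10–12]. To our knowledge, the relaxation at the period-doubling point itself has not been determined.

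Here we determine it, from the first iterate to infinite time (Theorem 2). We also obtain uniform scaling laws at the transcritical and pitchfork points (Theorem 1) and in the memoryless case (Proposition 1). Section 2 introduces the mapping and states the results, and Section 3 proves them. Section 4 discusses the crossovers and the scaling law, and Section 5 concludes.

## 2. The mapping and the scaling properties of the steady state

We study

$$x_n=x_0+\sum_{k=0}^{n-1}U_{n-1-k}\,g(x_k),\qquad g(x)=Rx(1-x^\gamma)-x,\tag{1}$$

with real $\gamma>0$ and $x_0>0$. The choice $U_n\equiv1$ gives the mapping of [1]. A *kernel of order $q\in(0,1)$* is a sequence

$$U_n=\int_{[0,1]}t^n\,d\sigma(t),\qquad U_n\sim \frac{u\,n^{q-1}}{\Gamma(q)},\tag{2}$$

where $\sigma$ is a probability measure and $u>0$. Define

$$\frac1L=\int\frac{d\sigma}{1+t},\qquad \frac1\rho=L^2\int\frac{d\sigma}{(1+t)^2},\qquad h=\frac{\rho L}{2}.$$

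Both standard fractional kernels [7] satisfy (2). One is $U_n=(n+1)^{q-1}$. The other is the fractional difference kernel $U_n=\Gamma(n+q)/(\Gamma(q)\,n!)$, for which $u=1$, $L=2^q$ and $h=1/(2-q)$.

The origin undergoes a transcritical or pitchfork bifurcation at $R_c=1$. The fixed point $x^*=(1-1/R)^{1/\gamma}$ has $g'(x^*)=-\gamma(R-1)$. Its period-doubling threshold is $g'(x^*)=-L$, that is, $R_c=1+L/\gamma$. In both cases we write $\mu=R_c-R$, and $\epsilon$ denotes the initial displacement from the fixed point.

As in [1], at $\mu=0$ the distance scales as $|\epsilon|^\alpha$ until a time $n_x\propto|\epsilon|^z$, and ultimately decays as $n^\beta$. Away from the bifurcation the relaxation time is $\tau\propto\mu^\delta$. We obtain the following values.

| Bifurcation | Kernel | $\alpha$ | $\beta$ | $z$ | $\delta$ |
|---|---|---|---|---|---|
| $R_c=1$ | no memory | 1 | $-1/\gamma$ | $-\gamma$ | $-1$ |
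| $R_c=1$ | order $q$ | 1 | $-q/(1+\gamma)$ | $-\gamma/q$ | $-1/q$ |
| doubling | no memory | 1 | $-1/2$ | $-2$ | $-1$ |
| doubling, $x_0>x^*$ | order $q$ | 1 | $-q/2$ | $-\min\{2,\frac1{1-q}\}$ | $-1/q$ |
| doubling, $x_0<x^*$ | order $q$ | 1 | $-q$ | $-\min\{2,\frac1{1-q}\}$ | not assigned |

### 2.1. No memory

The function $Y$ below is the familiar continuum approximation [1,3,5]. The proposition supplies its error at all times and on both sides of the bifurcation.

**Proposition 1.** *Let $c>0$ and $0<l\le k$. Suppose a positive sequence obeys*
$$\ln(d_{n+1}/d_n)=-\nu-cd_n^k+O(d_n^{k+l})$$
*whenever $d_n$ is below a fixed size. Then, for small $d_0$ and $|\nu|$, uniformly in $n\ge0$,*
$$d_n=Y(n)\left[1+O(d_0^l+|\nu|^{l/k})\right],\qquad Y(n)=\frac{d_0e^{-\nu n}}{\left[1+cd_0^k\,(1-e^{-k\nu n})/\nu\right]^{1/k}}.$$
*At $\nu=0$ the formula is understood as a limit.*

For $U_n\equiv1$ this applies near $R=1$ with $k=l=\gamma$. For $\gamma\ge1$ it also applies, with $k=2$ and $l=1$, at the period doubling of every cycle in $(0,1)$.

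### 2.2. Transcritical and pitchfork bifurcations with memory

For $0<R\le1$ put
$$\omega=\mu+Rx_0^\gamma,\quad \chi=\mu/\omega,\quad t_n=(u\omega)^{1/q}n,\quad \psi(\xi)=\chi\xi+(1-\chi)\xi^{1+\gamma}.$$

**Theorem 1.** *For each $\chi\in[0,1]$ the equation*
$$\Phi_\chi(t)=1-\frac1{\Gamma(q)}\int_0^t(t-s)^{q-1}\psi(\Phi_\chi(s))\,ds\tag{3}$$
*has a unique solution with values in $(0,1]$. For every kernel of order $q$,*
$$\sup_{n\ge0}\left|\frac{x_n}{x_0\Phi_\chi(t_n)}-1\right|\to0\quad\text{as }\omega\to0,\tag{4}$$
*uniformly in $\chi$. Moreover, uniformly in $\chi$ and in small $\omega$,*
$$\psi(x_n/x_0)\sim t_n^{-q}/\Gamma(1-q)\quad\text{as }t_n\to\infty.\tag{5}$$

### 2.3. Period doubling with memory

Here $g$ may be any function of class $C^4$ near a zero $x^*$. Write
$$g(x^*+y)=-Ly+N(y),\qquad N(y)=\nu y+ay^2+by^3+O(y^4),$$
and set
$$c=\rho\left(b+\frac{2a^2}{L}\right),\qquad \kappa=-\frac{2\rho a}{uL\,\Gamma(1-q)}.$$
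We assume $a\ne0$ and $c>0$. For the logistic-like nonlinearity $\nu=\gamma\mu$, and at $\mu=0$
$$a=-\frac{L(\gamma+1)}{2x^*},\qquad b=-\frac{L(\gamma^2-1)}{6x^{*2}},\qquad c=\frac{\rho L(\gamma+1)(\gamma+2)}{3x^{*2}}.$$
So the assumptions hold for every $\gamma>0$, with $\kappa>0$.

Define $m_n$ by requiring $h(-1)^n+m_n$ to be the solution of (1) for $g(x)=-Lx$ and $x_0=1$. Lemma 1 shows that $m_n$ is positive and nonincreasing, with
$$m_n\sim\frac{n^{-q}}{uL\,\Gamma(1-q)}.\tag{6}$$
With $\epsilon=x_0-x^*$, put
$$P_n=-2\rho a\epsilon m_n,\qquad p_n=P_n-\rho\nu,\qquad K_n=\sum_{k<n}p_k,$$
$$D_n=\frac{h|\epsilon|\,e^{K_n}}{\left(1+2ch^2\epsilon^2\sum_{k<n}e^{2K_k}\right)^{1/2}}.\tag{7}$$
Fix $\vartheta\in(0,1)$ and call $n$ *admissible* if $\rho|\nu|\le\vartheta|P_n|$. At the bifurcation every $n$ is admissible.

**Theorem 2.** *For every kernel of order $q$ there are $\epsilon_0,C>0$ such that the following hold for $0<|\epsilon|<\epsilon_0$.*

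*(a) For all admissible $n$,*
$$\left|x_n-x^*-(-1)^n\operatorname{sgn}(\epsilon)D_n-\epsilon m_n\right|\le C|\epsilon|^{q/2}\ln^2|\epsilon|\,\left(D_n+|\epsilon|m_n\right).\tag{8}$$

*(b) For $\nu=0$ and fixed $\epsilon$, as $n\to\infty$,*
$$x_n-x^*\sim\begin{cases}(-1)^n\operatorname{sgn}(\epsilon)\,(\kappa\epsilon/c)^{1/2}\,n^{-q/2},&\kappa\epsilon>0,\\[4pt] \dfrac{\epsilon\,n^{-q}}{uL\,\Gamma(1-q)},&\kappa\epsilon<0.\end{cases}\tag{9}$$

*(c) Fix $\epsilon$ with $\kappa\epsilon>0$. If $n\to\infty$ and $\rho\nu n^q/(\kappa\epsilon)\to X$ with $|X|<\vartheta$, then*
$$|x_n-x^*|\sim(\kappa\epsilon/c)^{1/2}\,n^{-q/2}\sqrt{1-X}.\tag{10}$$

*The constants depend only on the kernel, on $\vartheta$, and on upper bounds for $1/|a|$, $1/c$ and the $C^4$ norm of $g$ on a fixed neighbourhood of $x^*$.*

For even $n$ the two terms approximating $x_n-x^*$ have the same sign, so (8) bounds the relative error.

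## 3. An analytical description of the approach to equilibrium

We write $A\lesssim B$ for $A\le CB$, with $C$ independent of $n$ and of the small parameters, and $A\asymp B$ for the two-sided bound. A hat denotes a generating function, as in $\hat U(\zeta)=\sum U_n\zeta^n$. Two classical results are used.

* **Karamata's theorem** [13]. For a monotone sequence $f_n\ge0$ and $r>0$, one has $f_n\sim Cn^{r-1}/\Gamma(r)$ if and only if $\hat f(\zeta)\sim C(1-\zeta)^{-r}$ as $\zeta\uparrow1$. In particular $\hat U\sim u(1-\zeta)^{-q}$.
* **Kaluza's theorem** [14]. If $U_n$ is positive and log-convex with $U_0=1$, then $1/\hat U=1-\sum_{j\ge1}w_j\zeta^j$ with $w_j\ge0$. The kernels (2) are log-convex by the Cauchy–Schwarz inequality.

### 3.1. Proof of Proposition 1

Let $\bar d=\max\{d_0,|\nu|^{1/k}\}$. Since $(\ln Y)'=-\nu-cY^k$, we have $Y\lesssim\bar d$ and $(\ln Y)''=O(\bar d^{\,k}Y^k)$. As long as $e_n=\ln(d_n/Y(n))$ lies in $[-1,1]$, Taylor's formula gives
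$$e_{n+1}=e_n-cY(n)^k(e^{ke_n}-1)+O(\bar d^{\,l}Y(n)^k).$$
Hence $|e_{n+1}|\le(1-c_1Y(n)^k)|e_n|+C\bar d^{\,l}Y(n)^k$ for some $c_1>0$. As $e_0=0$, induction yields $|e_n|\le C\bar d^{\,l}/c_1$ for all $n$. ∎

Near $R=1$ take $d_n=x_n$, $\nu=-\ln R$ and $c=1$.

Near the period doubling of a cycle, a quadratic change of variable brings the return map to the form $y\mapsto-e^{-\nu}y\,[1-cy^2+O(y^3)]$. Take $d_n=|y_n|$, with $n$ counting returns. At $\nu=0$, the number $-6c$ is the Schwarzian derivative of the return map. For $f(x)=Rx(1-x^\gamma)$ and $\gamma\ge1$,
$$f'^2\,Sf=-R^2\gamma(\gamma+1)x^{\gamma-2}\left[\gamma-1+\tfrac12(\gamma+1)(\gamma+2)x^\gamma\right]<0 .$$
Iterates inherit a negative Schwarzian derivative [15], so $c>0$ at every period.

### 3.2. Proof of Theorem 1

**Monotonicity.** In Kaluza's expansion $w_1=U_1>0$, and $\sum w_j=1$ because $\hat U(1)=\infty$. Set $x_k=x_0$ for $k<0$. Dividing the generating function of (1) by $\hat U$ gives
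$$x_n=w_1x_{n-1}+g(x_{n-1})+\sum_{j\ge2}w_jx_{n-j},\qquad n\ge1.$$
If $(1+\gamma)\omega<w_1$, the function $w_1x+g(x)$ is positive and increasing on $(0,x_0]$. Since $x_1<x_0$, induction shows that $\xi_n=x_n/x_0$ is positive and nonincreasing.

**The tail.** Equation (1) reads
$$1-\xi_n=\omega\sum_{k<n}U_{n-1-k}\psi(\xi_k).\tag{11}$$
By monotonicity the right side is $\gtrsim t_n^q\psi(\xi_n)\ge t_n^q\xi_n^{1+\gamma}$. Thus $\xi_n\lesssim t_n^{-q/(1+\gamma)}$.

Let $W_n=\sum_{j>n}w_j$. Then $\hat W=1/((1-\zeta)\hat U)$, so $W_n\sim n^{-q}/(u\Gamma(1-q))$. Convolving (11) with $W$ gives
$$\omega\sum_{k<n}\psi(\xi_k)=\sum_{k=1}^nW_{n-k}(1-\xi_k)=\frac{n^{1-q}}{u\Gamma(2-q)}\left[1+o(1)+O\!\left(t_n^{-q/(1+\gamma)}\right)\right].$$
The $o(1)$ term depends only on $n$, and $n\ge t_n$ for small $\omega$. For $r>1$, the number $\psi(\xi_n)$ lies between the averages of $\psi(\xi_k)$ over $[n,rn]$ and over $[n/r,n]$. Letting $t_n\to\infty$ and then $r\downarrow1$ proves (5), uniformly.

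**The scaling limit.** Take any sequence of parameters with $\omega\to0$ and $\chi$ convergent. By Helly's theorem, the monotone functions $t\mapsto\xi_{\lfloor t/t_1\rfloor}$ converge pointwise along a subsequence. Write (11) as an integral. Its kernel converges to $(t-s)^{q-1}/\Gamma(q)$ and is bounded by a constant multiple of it. The limit therefore solves (3) and is continuous.

Since $\psi$ is Lipschitz on $[0,1]$, the weakly singular Gronwall inequality gives uniqueness and continuous dependence on $\chi$. The convergence is locally uniform, because the functions are monotone and the limit is continuous. The limit inherits (5), uniformly in $\chi$, and is therefore positive. This proves (4) on bounded ranges of $t_n$.

For large $t_n$, both $\xi_n$ and $\Phi_\chi(t_n)$ obey (5). As $\psi(\xi)/\xi$ is nondecreasing, $|\ln(\xi/\xi')|\le|\ln(\psi(\xi)/\psi(\xi'))|$. This gives (4) on the remaining range. ∎

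### 3.3. The linear problem at period doubling

**Lemma 1.** *The coefficients of $\hat r=\hat U/(1+L\zeta\hat U)$ are $r_n=\rho(-1)^n+s_n$, where*
$$0\le s_n\lesssim(1+n)^{-1-q},\qquad S:=\sum_{n\ge0} s_n=\frac1L-\frac\rho2 .$$
*Furthermore $m_n=L\sum_{k\ge n}s_k$, and (6) holds.*

*Proof.* We use a standard rank-one perturbation argument. Let $M$ be multiplication by $t$ on the space of $\sigma$-square-integrable functions, and let $M_L=M-L\langle\mathbf 1,\cdot\rangle\mathbf 1$. The resolvent identity gives $\hat r=\langle\mathbf 1,(1-\zeta M_L)^{-1}\mathbf 1\rangle$. So the $r_n$ are the moments of a spectral measure of the self-adjoint operator $M_L$.

Outside $[0,1]$, the spectrum of $M_L$ consists of eigenvalues $\Lambda$ satisfying $L\int d\sigma/(t-\Lambda)=1$. The left side is negative for $\Lambda>1$ and strictly increasing for $\Lambda<0$. The only solution is therefore $\Lambda=-1$, and its eigenvector $1/(1+t)$ has spectral weight $\rho$. Hence the $s_n$ are moments of a positive measure on $[0,1]$, so they are nonnegative and nonincreasing. Letting $\zeta\uparrow1$ gives $\rho/2+S=1/L$.

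The linear solution has generating function $(1-L\zeta\hat r)/(1-\zeta)$, with coefficients
$$1-L\sum_{k<n}r_k=h(-1)^n+L\sum_{k\ge n}s_k .$$
This generating function equals $1/[(1-\zeta)(1+L\zeta\hat U)]\sim(1-\zeta)^{q-1}/(uL)$, so Karamata's theorem gives (6). Finally, $ns_n\lesssim m_{\lfloor n/2\rfloor}$ by monotonicity. ∎

For $y_n=x_n-x^*$, variation of constants gives
$$y_n=\epsilon[h(-1)^n+m_n]+\sum_{k<n}r_{n-1-k}N(y_k).$$
Thus, exactly, $y_n=(-1)^nA_n+v_n$, where $A_0=h\epsilon$ and
$$A_{n+1}=A_n-\rho(-1)^nN(y_n),\qquad v_n=\epsilon m_n+\sum_{k<n}s_{n-1-k}N(y_k).\tag{12}$$
The variable $A_n$ is the amplitude of the oscillation. The variable $v_n$ is a slowly fading background that remembers $x_0$.

### 3.4. The envelope

All times below are admissible. They form an initial interval of integers, on which $p_n$ has the sign of $\kappa\epsilon$ and $|p_n|\asymp|\epsilon|(1+n)^{-q}$. Put
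$$\lambda_n=\frac{|\epsilon|}{(1+n)^q}+\frac{\epsilon^2}{1+\epsilon^2n},\qquad G_n=\frac{\lambda_n}{D_n},$$
$$n_*=|\epsilon|^{-1/(1-q)},\qquad \ell=\ln(1/|\epsilon|),\qquad T=n_*(C_1\ell)^{1/(1-q)},$$
where $C_1$ is a large constant. Then $|\nu|\lesssim\lambda_n\lesssim|\epsilon|$. The sequence $\lambda_n$ decreases, while $(1+n)\lambda_n$ increases. From (7),
$$D_{n+1}=\frac{e^{p_n}D_n}{(1+2cD_n^2)^{1/2}},\qquad D_n^{-2}=D_0^{-2}e^{-2K_n}+2c\sum_{k<n}e^{-2(K_n-K_k)}.\tag{13}$$

**Lemma 2.** *For small $|\epsilon|$:*

1. *$D_n^2\lesssim\lambda_n$ and $D_n+\lambda_n\asymp D_n+|\epsilon|m_n$.*
2. *$G_k\lesssim1+G_n$ for $k\le n$, and $\sum_{k\le T}\lambda_k\lesssim\ell$.*
3. *For $n\ge T$ one has $|p_n|\asymp\lambda_n$ and $n|p_n|\gtrsim\ell$. In this range $D_n^2\asymp\lambda_n$ if $\kappa\epsilon>0$, and $D_n\lesssim\lambda_n$ if $\kappa\epsilon<0$.*

*Proof.* We have $|K_n|\asymp(n/n_*)^{1-q}$. For any fixed $C_0$ and $n\le C_0n_*$, it follows that
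$$D_n^2\asymp\frac{\epsilon^2}{1+\epsilon^2n},\qquad G_n\lesssim1+|\epsilon|(1+n)^{1/2-q}\lesssim1 .$$
For $n\ge n_*$ we have $1/n\le|\epsilon|n^{-q}$. Hence $\lambda_n\asymp|p_n|\asymp|\epsilon|m_n$ and $n|p_n|\asymp(n/n_*)^{1-q}$. Also
$$\sum_{k\le T}\lambda_k\lesssim|\epsilon|T^{1-q}+\ln(2+\epsilon^2T)\lesssim\ell.$$
It remains to control $D_n$ for $n\ge n_*$.

Let $\kappa\epsilon>0$. Then $K_n-K_k\ge(n-k)p_n$, with a matching upper bound up to a constant when $k\ge n/2$. By (13),
$$D_n^{-2}\asymp\epsilon^{-2}e^{-2K_n}+\lambda_n^{-1}.$$
So $D_n^2\lesssim\lambda_n$ and $G_n\lesssim1$. For $n\ge T$ we have $e^{-2K_n}\le|\epsilon|$, and therefore $D_n^2\asymp\lambda_n$.

Let $\kappa\epsilon<0$. Then $D_n^{-2}\ge D_0^{-2}+2cn$, so $D_n^2\lesssim\lambda_n$. If $C_0$ is large and $n\ge C_0n_*$, then
$$G_{n+1}/G_n\ge e^{|p_n|}\,\frac{n+1}{n+2}\ge1,$$
which gives the claim on $G$. Finally $D_n/\lambda_n\lesssim(1+n)^qe^{-|K_n|}$. This is bounded for $n\ge T$ when $C_1$ is large, and it tends to zero as $n\to\infty$. ∎

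We also need a convolution bound. Split the sum below at $j=k/2$ and use $\lambda_i\le\lambda_k(1+k)/(1+i)$ for $i\le k$. For $0\le J\le k/2$ this gives
$$\sum_{J\le j<k}s_j\lambda_{k-1-j}\lesssim\lambda_k\left[(1+J)^{-q}+(1+k)^{-q}\ln(2+k)\right].\tag{14}$$

### 3.5. Proof of Theorem 2

Put $Z_n=\operatorname{sgn}(\epsilon)A_n$, $E_n=Z_n-D_n$ and $\eta=|\epsilon|^{q/2}\ell^2$. Note that $E_0=0$. Let $n$ be even and assume
$$|E_k|\le\tfrac12(D_k+\lambda_k)\quad\text{for all even }k\le n.\tag{H}$$
We show that $|E_{n+2}|\lesssim\eta(D_{n+2}+\lambda_{n+2})$, with a constant independent of $n$. For small $|\epsilon|$ this closes the induction.

**Step 1: rough bounds.** We claim that for $k\le n+1$,
$$y_k^2+A_k^2+|v_k|\lesssim\lambda_k,\qquad N(y_k)=aA_k^2+O(\lambda_k^{3/2}).\tag{15}$$
By (H) and Lemma 2, $A_k^2\le B\lambda_k$ for even $k\le n$, with a constant $B\ge1$. Suppose $y_i^2\le9B\lambda_i$ for $i<k$. Then $|N(y_i)|\lesssim\lambda_i$. Equations (12) and (14) give $|v_k|\lesssim\lambda_k$ and, for either parity of $k$,
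$$|A_k|\le(2B\lambda_k)^{1/2}+O(\lambda_k).$$
Since $\lambda_k\lesssim|\epsilon|$ is small, $y_k^2\le9B\lambda_k$. This proves the first part of (15) by induction on $k$. The second part follows by Taylor expansion.

**Step 2: the memory term.** Let $n_1$ be the least even integer $\ge|\epsilon|^{-1/2}$. For $k\ge n_1$ set
$$\theta_k=\lambda_k^{q/2}+k^{-q}\ln k .$$
Then $\lambda_k^{1/2}+1/k\lesssim\theta_k\lesssim|\epsilon|^{q/2}\ell$, and $\theta_k\to0$ as $k\to\infty$. We claim that
$$v_k=\epsilon m_k+aSA_k^2+O(\theta_k\lambda_k),\qquad n_1\le k\le n+1.\tag{16}$$

Take $J=\lfloor\min\{k/2,\lambda_k^{-1/2}\}\rfloor$. For lags $j<J$, (12) and (15) give $|A_{k-1-j}-A_k|\lesssim(j+1)\lambda_k$. Hence
$$N(y_{k-1-j})=aA_k^2+O\big((j+1)\lambda_k^{3/2}\big).$$
Summed against $s_j$, these errors are $\lesssim J^{1-q}\lambda_k^{3/2}\le\lambda_k^{1+q/2}$. By (14), the lags $j\ge J$ contribute $O(\theta_k\lambda_k)$. The same bound holds for $aA_k^2\sum_{j\ge J}s_j$. This proves (16).

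**Step 3: the amplitude equation.** For even $n\ge n_1$,
$$A_{n+2}-A_n=-\rho\,[N(y_n)-N(y_{n+1})].$$
We use (12), (15) and (16), together with $\rho+2S=2/L$ and $|\epsilon|(m_n-m_{n+1})\lesssim\lambda_n/n$. They give
$$\begin{aligned}
y_n-y_{n+1}&=2A_n+O\big(\theta_n(|A_n|+\lambda_n)\big),\\
y_n+y_{n+1}&=\rho N(y_n)+v_n+v_{n+1}=2\epsilon m_n+\tfrac{2a}{L}A_n^2+O(\theta_n\lambda_n),\\
y_n^2+y_ny_{n+1}+y_{n+1}^2&=A_n^2+O(\theta_n\lambda_n).
\end{aligned}$$
Insert these into the factorization
$$N(y)-N(y')=(y-y')\left[\nu+a(y+y')+b(y^2+yy'+y'^2)+O(|y|^3+|y'|^3)\right].$$
The result is
$$Z_{n+2}=Z_n(1+2p_n-2cZ_n^2)+O\big(\theta_n\lambda_n(D_n+\lambda_n)\big).\tag{17}$$

By (13), $D_{n+2}/D_n=1+2p_n-2cD_n^2+O(\theta_n\lambda_n)$. Subtracting,
$$E_{n+2}=E_n\left[\frac{D_{n+2}}{D_n}-2cZ_n(Z_n+D_n)\right]+O\big(\theta_n\lambda_n(D_n+\lambda_n)\big).$$
The bracket is $1+O(\lambda_n)$, so it is positive. If $D_n\ge2\lambda_n$, then (H) gives $Z_n\ge D_n/4$. Otherwise $Z_n^2+D_n^2\lesssim\lambda_n^2$. In both cases
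$$|E_{n+2}|\le\left(\frac{D_{n+2}}{D_n}-\frac c2D_n^2\right)|E_n|+C\theta_n\lambda_n(D_n+\lambda_n).\tag{18}$$
The same inequality holds at all earlier even times $\ge n_1$.

**Step 4: accumulation of errors.** Let $j\le n+2$ be even.

*Early times, $j\le n_1$.* For $k<j$ we have $|y_k|\lesssim D_k+\lambda_k\lesssim|\epsilon|$, so $N(y_k)=O(\epsilon^2)$. Thus $A_j-A_0=O(|\epsilon|^{3/2})$. By (7), the same bound holds for $D_j-D_0$. Hence $|E_j|\lesssim|\epsilon|^{1/2}D_j$.

*Intermediate times, $n_1\le j\le T+2$.* Divide (18) at time $k$ by $D_{k+2}$ and sum over even $k$. Lemma 2 gives
$$\frac{|E_j|}{D_j}\lesssim|\epsilon|^{1/2}+\sum_{n_1\le k<j}\theta_k\lambda_k(1+G_k)\lesssim\eta(1+G_j).$$
That is, $|E_j|\lesssim\eta(D_j+\lambda_j)$.

*Late times, $j\ge T$.* Put $e_k=|E_k|/D_k$ if $\kappa\epsilon>0$, and $e_k=|E_k|/\lambda_k$ if $\kappa\epsilon<0$. For even $k\ge T$, (18) yields
$$e_{k+2}\le(1-c_1\lambda_k)e_k+C\theta_k\lambda_k\tag{19}$$
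with a constant $c_1>0$. In the first case this follows from $D_k^2\asymp\lambda_k$. In the second it follows from $D_k\lesssim\lambda_k$ and
$$\frac{D_{k+2}}{D_k}\,\frac{\lambda_k}{\lambda_{k+2}}\le\exp\left(p_k+p_{k+1}+\frac2{k+1}\right)\le1-c_1\lambda_k .$$
Since $\theta_k\lesssim\eta$, inequality (19) preserves a bound $e_k\le C'\eta$. The induction is complete.

**Step 5: conclusion.** For even $n$, (12) and (13) give $|E_{n+1}-E_n|\lesssim\lambda_n^{1/2}(D_n+\lambda_n)$, which covers odd times. Also, $v_n-\epsilon m_n$ is $O(\epsilon^2)=O(|\epsilon|D_n)$ for $n<n_1$. For later times it is $O(\theta_n(D_n+\lambda_n))$ by (16). With part 1 of Lemma 2, this proves (a).

Now fix $\epsilon$. Since $\sum\lambda_k=\infty$ and $\theta_k\to0$, (19) implies $e_n\to0$. The convergence is uniform over admissible pairs $(n,\nu)$, because the coefficients in (19) do not depend on $\nu$.

If $\kappa\epsilon<0$, then also $D_n/\lambda_n\to0$. So $A_n=o(\lambda_n)$ and $y_n\sim\epsilon m_n$.

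If $\kappa\epsilon>0$, then $v_n=o(D_n)$ and $y_n\sim(-1)^n\operatorname{sgn}(\epsilon)D_n$. In (13), the term $D_0^{-2}e^{-2K_n}$ tends to zero. Moreover $p_n\to0$, $np_n\to\infty$, and $p_k/p_n\to1$ whenever $k/n\to1$. The terms of the sum in (13) are bounded by $e^{-2(n-k)p_n}$, so by dominated convergence the sum is asymptotic to $1/(2p_n)$. Thus $D_n^2\sim p_n/c$. Since $P_n\sim\kappa\epsilon n^{-q}$, both (b) and (c) follow. ∎

## 4. Discussions

**The scaling law at $R_c=1$.** At $\mu=0$, Theorem 1 gives a plateau of height $x_0$ ending at $n_x\propto x_0^{-\gamma/q}$. It is followed by
$$x_n\sim\left[\frac{x_0}{u\Gamma(1-q)}\right]^{1/(1+\gamma)}n^{-q/(1+\gamma)}.$$
The curves still collapse onto one homogeneous function, but $z\ne\alpha/\beta$. The derivation in [1] assumes that the tail forgets $x_0$. If the tail is instead proportional to $x_0^{\alpha'}n^\beta$, homogeneity gives
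$$z=\frac{\alpha-\alpha'}{\beta}.\tag{20}$$
Here $\alpha'=0$ without memory and $\alpha'=1/(1+\gamma)$ with it. For $x_0^\gamma\ll\mu$, the scaling function tends to the Mittag-Leffler function $\Phi_1(t)=\sum_{k\ge0}(-t^q)^k/\Gamma(1+kq)$. The time scale is then $\tau=(u\mu)^{-1/q}$, so $\delta=-1/q$.

**The two sides of the period-doubling point.** The background $\epsilon m_n$ shifts the slope felt by the oscillation. It produces the growth rate $P_n$ in (17), which is not summable. One sign of $\epsilon$ therefore sustains the oscillation, and the other suppresses it. For the fractional difference logistic map ($\gamma=1$, $R=1+2^q$), (9) becomes
$$x_n-x^*\sim\begin{cases}(-1)^n\left[\dfrac{\epsilon}{(1+2^q)\Gamma(1-q)}\right]^{1/2}n^{-q/2},&\epsilon>0,\\[8pt]\dfrac{\epsilon}{2^q\,\Gamma(1-q)}\,n^{-q},&\epsilon<0.\end{cases}$$

**The crossover.** Take $\nu=0$ and $n_x=\min\{\epsilon^{-2},n_*\}$. Let $\epsilon\to0$ with fixed sign, with $n$ even and $n/n_x\to t>0$. Put $K(t)=\operatorname{sgn}(\epsilon)\,\kappa\,t^{1-q}/(1-q)$. Equations (6)–(8) give
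$$\frac{|x_n-x^*|}{h|\epsilon|}\to\begin{cases}(1+2ch^2t)^{-1/2},&q>1/2,\\[2pt] e^{K(t)}\left(1+2ch^2\int_0^te^{2K(s)}ds\right)^{-1/2},&q=1/2,\\[2pt] e^{K(t)},&q<1/2.\end{cases}$$
Hence $\alpha=1$ and $z=-\min\{2,1/(1-q)\}$.

For $q>1/2$, the law $(2cn)^{-1/2}$, with the exponent found in [1], survives in the window $\epsilon^{-2}\ll n\ll n_*$. A second crossover then leads to (9). The window widens as $q\to1$.

For $q<1/2$ there is no such window. If also $\kappa\epsilon>0$, the distance first grows. The bounds in the proof of Lemma 2 show that its maximum is $|\epsilon|^{1/(2(1-q))}$ up to a power of $\ell$, which is much larger than $|\epsilon|$.

A single collapse of plateau and tail would require (20). By (9), this means $z=-1/q$ for $\kappa\epsilon>0$ and $z=0$ for $\kappa\epsilon<0$. Such a collapse is therefore impossible, except on the slow side at $q=1/2$.

**Near the period-doubling point.** Take $\kappa\epsilon>0$ and $\vartheta>3/4$. By (10), as $\nu\downarrow0$ the amplitude falls to half of its value at the bifurcation after
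$$\tau\sim\left(\frac{3\kappa\epsilon}{4\rho\nu}\right)^{1/q}$$
iterations, so $\delta=-1/q$. For the logistic-like nonlinearity, the squared amplitude measured at time $n$ extrapolates to zero at
$$R_c-R\simeq\frac{\kappa}{\rho\gamma}\,(x_0-x^*)\,n^{-q}.$$
A threshold estimated from a finite run is thus displaced by an amount that depends on the initial condition. This gives one mechanism for the dependence on initial data reported in bifurcation diagrams of fractional maps [16].

## 5. Conclusions

The scaling description of [1] holds with a relative error that is uniform in time. With power-law memory the relaxation is still described uniformly in time, but the exponents change and $z=\alpha/\beta$ fails. At period doubling, the exponents are independent of $\gamma$ and of the details of the kernel. They depend only on $q$ and on the side from which the orbit starts, and the crossover changes character at $q=1/2$.

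With memory, our results concern small displacements from a fixed point. Off the period-doubling threshold they cover admissible times only, and we assign no exponent $\delta$ on the fast side. Later doublings of the cascade and the optimal error in (8) are not treated here.
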